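\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sk}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}

\title{A short solution of Laczkovich's Lipschitz mapping problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Answering a question of Laczkovich, G\'asp\'ar recently proved that
    every set of positive measure in $\R^d$ has a Lipschitz image that is a
    cube. We give an elementary one-page proof, consisting of a volume count
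    and the maximization of a sum over a compact set. It uses neither a
    fixed point theorem nor convex analysis, and it extends G\'asp\'ar's
    quantitative bound from balls to all convex bodies. We also give a short
    proof of his formula for the outer measure defined by generalized
    strips.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be the Lebesgue measure on $\R^d$. This note is about a problem
posed by Laczkovich \cite{Laczkovich} in 1991:
\begin{Question}[Laczkovich]
    If $A \subseteq \R^d$ is measurable and $\lambda(A) > 0$, must some
    Lipschitz image of $A$ be a cube?
\end{Question}

The case $d = 1$ is an exercise. The planar case was settled by Preiss. Other
proofs are due to Matou\v{s}ek \cite{Matousek}, who used the
Erd\H{o}s--Szekeres theorem, and to Jones, who used a theorem of Uy \cite{Uy}
on holomorphic functions; see also \cite{ACsP}. Higher dimensions remained
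open until October 2026, when G\'asp\'ar \cite[Theorem 1.4]{Gaspar} solved
the problem:
\begin{Thm}[G\'asp\'ar] \label{interior}
    Let $A \subseteq \R^d$ be measurable with $\lambda(A) > 0$. Then $f(A)$
    has nonempty interior for some 1-Lipschitz map $f : \R^d \to \R^d$.
\end{Thm}

We give a simpler proof of this theorem, in the following quantitative form.
A \emph{convex body} is a compact convex set with nonempty interior.
\begin{Thm} \label{body}
    Let $Q \subseteq \R^d$ be a convex body, let $C \subseteq Q$ be compact
    with $\lambda(C) > 0$, and define $s \in [0, 1)$ by
    $\lambda(Q \setminus C) = s^d \lambda(Q)$. Then there is a 1-Lipschitz
    map $f : \R^d \to \R^d$ with $f(C) = f(\R^d) = (1 - s)Q$.
\end{Thm}
\noindent To obtain Theorem~\ref{interior}, take a compact set
$C \subseteq A$ of positive measure and a cube $Q \supseteq C$; then $f(A)$
is the cube $(1 - s)Q$. When $Q$ is a ball, Theorem~\ref{body} is
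\cite[Theorem 1.11]{Gaspar}, with the same constant.

G\'asp\'ar derives Theorem~\ref{interior} from an exact formula for an outer
measure $\gamma$ that he introduced in \cite{GStrip}. We do not need this
formula, but our method proves it as well. Its statement requires two
definitions. Let $\Gamma_0(\R^d)$ be the class of convex lower semicontinuous
functions $g : \R^d \to \R \cup \{\infty\}$ with $g \not\equiv \infty$.

\begin{Def}
    For $g \in \Gamma_0(\R^d)$ and $x \in \R^d$, let $\prox_g(x)$ be the
    unique point $y$ minimizing $g(y) + |x - y|^2/2$. If $f$ is
    \emph{polyhedral}, that is, a maximum of finitely many affine functions,
    then its \emph{generalized strip} is
    \[S(f) = \{x \in \R^d \mid
      \text{$f$ is not differentiable at $\prox_f(x)$}\}.\]
\end{Def}

\begin{Def}
    For $A \subseteq \R^d$, let $\gamma(A)$ be the infimum of
    $2\sum_{k=1}^\infty \Lip f_k$ over all sequences of polyhedral functions
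    with $A \subseteq \bigcup_{k=1}^\infty S(f_k)$. Let $r(A)$ be the
    supremum of the radii of the balls in $A$, or $0$ if there are none.
\end{Def}
\noindent In \cite{Gaspar, GStrip}, the infimum of $2 \Lip f$ is first taken
separately for each strip and is called its width. This gives the same
$\gamma$. The formula is \cite[Theorem 1.9]{Gaspar}:

\begin{Thm}[G\'asp\'ar] \label{formula}
    Every compact set $C \subseteq \R^d$ satisfies
    \[\gamma(C) = \max_{g \in \Gamma_0(\R^d)} 2r(\prox_g(C)),\]
    and some convex Lipschitz function $g : \R^d \to \R$ is a maximizer.
\end{Thm}

The only earlier proof of Theorem~\ref{interior} for $d \ge 3$ that we know
of is the one in \cite{Gaspar}. It starts from the result of \cite{GStrip}
that sets of positive measure have positive $\gamma$. It then solves a finite
system of inequalities by applying Brouwer's theorem to a min--max operator,
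turns the solutions into proximal maps, and takes a limit by the
Arzel\`a--Ascoli theorem. We keep the system, which is \eqref{system} below.
The system, the condition under which it is solvable, and the convex function
built from a solution all come from \cite[Lemma 2.8]{Gaspar}, a lemma that
G\'asp\'ar credits to GPT-6 Astra.

Our main simplification is that the system can be solved by maximizing a sum
of weights (Lemma~\ref{weights}). The solvability condition follows directly
from a volume count (Lemma~\ref{volume}), and the Lipschitz bound follows by
adding two of the inequalities. Thus Section~\ref{sec:body} makes no use of
Brouwer's theorem, of proximal maps, or of any result from
\cite{Gaspar, GStrip}. Beyond basic measure theory, it quotes only Tychonoff's
theorem and Kirszbraun's extension theorem. In Section~\ref{sec:formula}, a
second maximization gives the lower bound for $\gamma$. It replaces both the
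limiting argument of \cite[Proposition 2.6]{Gaspar} and the reduction to a
single strip in \cite[Lemma 3.15]{GStrip}, and it does not require the set to
be compact.

The techniques themselves are borrowed. Changing one weight at a time, always
in the same direction, is the idea behind Perron's method, the
Oliker--Prussner algorithm and Bertsekas' auction algorithm; see \cite{MT} for
the last two. Lemma~\ref{volume} takes the place of
\cite[Proposition 3.12]{GStrip}, whose proof can also be made quantitative
according to \cite[Remark 3.3]{Gaspar}. The same count was used for planks by
Bakaev and Polyanskii \cite[Section 2.1]{BP}, and translated cells like ours
appear in Balitskiy's multi-planks \cite{Balitskiy}. Our lower bound for
$\gamma$ combines Bang's maximization over sums of vectors \cite{Bang} (see
also \cite{Ambrus, Kadets}) with the choice of an extremal slope and its
slight dilation in \cite[Proposition 2.6]{Gaspar}.

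\section*{Use of artificial intelligence}

The proofs and the text of this note were produced by Claude, an AI model made
by Anthropic, working from \cite{Gaspar}.

\section{Proof of Theorem \ref{body}} \label{sec:body}

We will construct a map from the interior of $(1 - s)Q$ into $C$ that does not
decrease distances, and then invert it.

\begin{Def}
    Let $V \subseteq \R^d$ be finite and nonempty, and let
    $p = (p_v)_{v \in V} \in \R^V$ be a family of \emph{weights}. The
    \emph{cell} of $v \in V$ is the open set
    \[U_v(p) = \{x \in \R^d \mid \sk{x - v}{w - v} < p_w - p_v
      \text{ for all } w \in V \setminus \{v\}\}.\]
    We write $U(p) = \bigcup_{v \in V} U_v(p)$.
\end{Def}

Thus $y + v \in U_v(p)$ exactly when $v$ is the unique maximizer of
$w \mapsto \sk{w}{y} - p_w$ on $V$. In other words, we cut $\R^d$ into
polyhedra according to which of these affine functions of $y$ is largest, and
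translate the piece belonging to $v$ by $v$. This moves the pieces apart,
because of the identity
\begin{equation} \label{identity}
    \sk{x - v}{w - v} + \sk{x' - w}{v - w} = |v - w|^2 - \sk{x - x'}{v - w}.
\end{equation}

\begin{Lemma} \label{volume}
    For $V$ and $p$ as above and every measurable $L \subseteq \R^d$,
    \[\lambda\big(U(p) \cap (L + V)\big) \ge \lambda(L).\]
\end{Lemma}
\begin{proof}
    The cells are disjoint: if $x \in U_v(p) \cap U_w(p)$ with $v \ne w$,
    then \eqref{identity} with $x' = x$ gives $|v - w|^2 < 0$. The sets
    $U_v(p) - v$ cover almost all of $\R^d$, since two affine functions with
    different slopes agree only on a hyperplane. Hence the left-hand side is
    at least
    \[\sum_{v \in V} \lambda\big(U_v(p) \cap (L + v)\big)
      = \sum_{v \in V} \lambda\big((U_v(p) - v) \cap L\big)
      \ge \lambda(L). \qedhere\]
\end{proof}

The next lemma is the main step. Roughly speaking, if for all weights some
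cell meets $C$, then for some weights all cells touch $C$.

\begin{Lemma} \label{weights}
    Let $C \subseteq \R^d$ be compact, and let $K \subseteq \R^d$ be bounded
    and nonempty. Suppose that $U(p)$ meets $C$ for every nonempty finite
    $V \subseteq K$ and every $p \in \R^V$. Then there are points $x_v \in C$
    and numbers $p_v \in \R$, indexed by $v \in K$, such that
    \begin{equation} \label{system}
        \sk{x_v - v}{w - v} \le p_w - p_v
    \end{equation}
    for all $v, w \in K$.
\end{Lemma}
\begin{proof}
    Fix $N$ such that $|\sk{x - v}{w - v}| < N$ for all $x \in C$ and
    $v, w \in K$. Each inequality \eqref{system} defines a closed subset of
    $(C \times [0, N])^K$, which is compact by Tychonoff's theorem. So it
    suffices to solve \eqref{system} for $v, w$ in a given nonempty finite
    set $V \subseteq K$, with weights in $[0, N]$.

    Call $(x_v, p_v)_{v \in V} \in (C \times [0, N])^V$ \emph{admissible} if
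    for each $v \in V$,
    \[p_v = 0 \qquad \text{or} \qquad
      \text{\eqref{system} holds for all $w \in V$.}\]
    The admissible families form a compact set, and it is nonempty because we
    may take $p = 0$. Choose an admissible family with $\sum_v p_v$ maximal.
    By assumption, there are $u \in V$ and $z \in C$ such that
    \begin{equation} \label{strict}
        \sk{z - u}{w - u} < p_w - p_u
        \qquad \text{for all } w \in V \setminus \{u\}.
    \end{equation}

    Suppose that $p_u < N$. Replace $x_u$ by $z$ and increase $p_u$ slightly.
    The inequalities \eqref{system} with $v = u$ now hold, since
    \eqref{strict} is strict. In those with $v \ne u$, the left-hand side is
    unchanged and the right-hand side does not decrease. The new family is
    therefore admissible, which contradicts maximality.

    Hence $p_u = N$, and \eqref{strict} gives
    $p_w > N + \sk{z - u}{w - u} > 0$ for all $w \ne u$. No weight is zero,
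    so by admissibility, \eqref{system} holds for all $v, w \in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{body}]
    Let $K$ be the interior of $(1 - s)Q$. If $V \subseteq K$ is finite and
    nonempty, then $V \subseteq (1 - t)Q$ for some $t \in (s, 1)$, and
    $tQ + V \subseteq Q$ by convexity. For every $p \in \R^V$,
    Lemma~\ref{volume} with $L = tQ$ gives
    \[\lambda(U(p) \cap Q) \ge t^d \lambda(Q) > \lambda(Q \setminus C),\]
    so $U(p)$ meets $C$. Take $x_v$ and $p_v$ from Lemma~\ref{weights}.
    Adding the inequalities \eqref{system} for $(v, w)$ and $(w, v)$, and
    using \eqref{identity}, we get $|v - w|^2 \le \sk{x_v - x_w}{v - w}$.
    Consequently,
    \[|v - w| \le |x_v - x_w| \qquad \text{for all } v, w \in K.\]
    So $x_v \mapsto v$ is a well-defined 1-Lipschitz map from a subset of $C$
    onto $K$.

    By Kirszbraun's theorem \cite{Kirszbraun}, every 1-Lipschitz map from a
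    subset of $\R^d$ to $\R^d$ has a 1-Lipschitz extension to $\R^d$. The
    image of $C$ under such an extension of our map is compact and contains
    $K$, so it contains $(1 - s)Q$. To obtain $f$, compose the extension with
    the nearest point projection onto $(1 - s)Q$, which is also 1-Lipschitz.
\end{proof}

This also completes the proof of Theorem~\ref{interior}.

\begin{Rem}
    Kirszbraun's theorem is not needed for Theorem~\ref{interior}. Writing
    $v = (v_1, \dots, v_d)$, the formula
    $F_i(x) = \inf_{v \in K} (v_i + |x - x_v|)$ defines a
    $\sqrt d$-Lipschitz map $F : \R^d \to \R^d$ with $F(x_v) = v$, and we may
    take $f = F/\sqrt d$.
\end{Rem}

\section{Bounds for \texorpdfstring{$\gamma$}{gamma} and the proof of
Theorem \ref{formula}} \label{sec:formula}

Here we need the standard characterization of the proximal map. Recall that
$\xi$ is a \emph{subgradient} of $g$ at $y$ if
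$g(w) \ge g(y) + \sk{\xi}{w - y}$ for all $w \in \R^d$.

\begin{Prop}[{\cite[Proposition 16.44]{BC}}] \label{prox}
    For $g \in \Gamma_0(\R^d)$, we have $\prox_g(x) = y$ exactly when $x - y$
    is a subgradient of $g$ at $y$.
\end{Prop}

It follows that a generalized strip is the gap left between the cells:

\begin{Lemma} \label{gap}
    If $f(y) = \max_{v \in V} (\sk{v}{y} - p_v)$ with $V$ finite and
    nonempty, then $S(f) = \R^d \setminus U(p)$.
\end{Lemma}
\begin{proof}
    If $x \in U_v(p)$, then $f$ is affine with slope $v$ near $y = x - v$.
    Proposition~\ref{prox} gives $\prox_f(x) = y$, so $x \notin S(f)$.
    Conversely, if $f$ is differentiable at $y = \prox_f(x)$, then $x - y$ is
    its only subgradient there. Every $v \in V$ attaining the maximum in
    $f(y)$ is a subgradient at $y$. So $v = x - y$ is the unique maximizer,
    that is, $x \in U_v(p)$.
\end{proof}

We first bound $\gamma$ from below. In what follows, $B(b, R)$ is the open
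ball with center $b$ and radius $R$.

\begin{Prop} \label{lower}
    For every $A \subseteq \R^d$ and $g \in \Gamma_0(\R^d)$, we have
    $\gamma(A) \ge 2r(\prox_g(A))$.
\end{Prop}
\begin{proof}
    Let $B(b, R) \subseteq \prox_g(A)$, and let $f_1, f_2, \dots$ be
    polyhedral with $\sum_k \Lip f_k < R$. We must find a point of $A$ that
    lies in no $S(f_k)$. Fix $t > 1$ with $t \sum_k \Lip f_k < R$.

    Write $f_k(y) = \max_{v \in V_k} (\sk{v}{y} - p_{k, v})$, keeping only
    the terms that equal $f_k$ on some nonempty open set. Then
    $|v| \le \Lip f_k$ for all $v \in V_k$. Put
    \[a_k(v) = p_{k, v} + \tfrac12 |v|^2, \qquad
      h(y) = g(y) + \tfrac12 |y|^2.\]
    Adding a constant to $f_k$ does not affect $S(f_k)$, so we may assume
    that $\min_{V_k} a_k = 0$. The convex function $h$ is finite on the range
    of $\prox_g$, hence continuous on $B(b, R)$. On the compact space
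    $\prod_k V_k$, consider
    \[\Phi(v_1, v_2, \dots)
      = \frac1t \, h\Big(b + t \sum_k v_k\Big) - \sum_k a_k(v_k)
      \in [-\infty, \infty).\]
    The first term is continuous, as $b + t\sum_k v_k$ converges uniformly
    and lies in $B(b, R)$. The series $\sum_k a_k(v_k)$ has nonnegative
    continuous terms, so it is lower semicontinuous, and it vanishes at some
    point. Hence $\Phi$ attains a finite maximum, say at $(v_k)$. Let
    $u = b + t \sum_k v_k$, and choose $x \in A$ with $\prox_g(x) = u$.

    Fix $k$ and $w \in V_k \setminus \{v_k\}$, and put $e = w - v_k$. Then
    \begin{align*}
        \sk{x}{e} + \frac t2 |e|^2
        &\le \frac{h(u + te) - h(u)}{t} \\
        &\le a_k(w) - a_k(v_k)
        = p_{k, w} - p_{k, v_k} + \sk{v_k}{e} + \frac12 |e|^2.
    \end{align*}
    The first inequality holds because $x - u$ is a subgradient of $g$ at
    $u$, and the second because replacing $v_k$ by $w$ does not increase
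    $\Phi$. Since $t > 1$ and $e \ne 0$, we get
    $\sk{x - v_k}{w - v_k} < p_{k, w} - p_{k, v_k}$. Thus for every $k$, the
    point $x$ lies in the cell of $v_k \in V_k$, and $x \notin S(f_k)$ by
    Lemma~\ref{gap}.
\end{proof}

The matching upper bound is a second application of Lemma~\ref{weights}.

\begin{Prop} \label{upper}
    If $C \subseteq \R^d$ is compact, then $\gamma(C) \le 2r(\prox_g(C))$ for
    some convex Lipschitz function $g : \R^d \to \R$.
\end{Prop}
\begin{proof}
    By Lemma~\ref{gap}, the generalized strip of $y \mapsto M|y_1|$ is
    $\{x \mid |x_1| \le M\}$ for $M > 0$, so $\gamma(C)$ is finite. If
    $\gamma(C) = 0$, take $g = 0$. Otherwise let $K = B(0, \gamma(C)/2)$. For
    nonempty finite $V \subseteq K$ and $p \in \R^V$, the function $f$ in
    Lemma~\ref{gap} has $2 \Lip f < \gamma(C)$. Hence $S(f)$ does not cover
    $C$, which means that $U(p)$ meets $C$.

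    Take $x_v$ and $p_v$ from Lemma~\ref{weights}, and define
    \[g(w) = \sup_{v \in K} \big(p_v + \sk{x_v - v}{w - v}\big),
      \qquad w \in \R^d.\]
    By \eqref{system}, $g(w) = p_w$ for $w \in K$. The slopes $x_v - v$ are
    bounded, so $g$ is finite, convex and Lipschitz. For $v \in K$, the
    equality $g(v) = p_v$ shows that $x_v - v$ is a subgradient of $g$ at
    $v$, so $\prox_g(x_v) = v$. Therefore $K \subseteq \prox_g(C)$.
\end{proof}

Theorem~\ref{formula} follows from Propositions \ref{lower} and \ref{upper}.

\begin{thebibliography}{99}

\bibitem{ACsP}
G.~Alberti, M.~Cs\"ornyei and D.~Preiss,
\emph{Structure of null sets in the plane and applications},
European Congress of Mathematics (Stockholm, 2004), Eur. Math. Soc., 2005,
3--22.

\bibitem{Ambrus}
G.~Ambrus,
\emph{A generalization of Bang's lemma},
arXiv:2201.08823.

\bibitem{BP}
E.~Bakaev and A.~Polyanskii,
\emph{Optimal partial plank coverings},
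arXiv:2607.27483.

\bibitem{Balitskiy}
A.~Balitskiy,
\emph{A multi-plank generalization of the Bang and Kadets inequalities},
arXiv:2003.06707.

\bibitem{Bang}
T.~Bang,
\emph{A solution of the ``plank problem''},
Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem{BC}
H.~H. Bauschke and P.~L. Combettes,
\emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces},
2nd ed., Springer, 2017.

\bibitem{GStrip}
A.~G\'asp\'ar,
\emph{On a question of Kolmogorov},
arXiv:2501.00415.

\bibitem{Gaspar}
A.~G\'asp\'ar,
\emph{Solution of Laczkovich's Lipschitz mapping problem},
arXiv:2610.38834.

\bibitem{Kadets}
V.~Kadets,
\emph{Coverings by convex bodies and inscribed balls},
arXiv:math/0312133.

\bibitem{Kirszbraun}
M.~D. Kirszbraun,
\emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen},
Fund. Math. \textbf{22} (1934), 77--108.

\bibitem{Laczkovich}
M.~Laczkovich,
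\emph{Paradoxical decompositions using Lipschitz functions},
Real Anal. Exchange \textbf{17} (1991--92).

\bibitem{Matousek}
J.~Matou\v{s}ek,
\emph{On Lipschitz mappings onto a square},
The Mathematics of Paul Erd\H{o}s II, Springer, 1997, 303--309.

\bibitem{MT}
Q.~M\'erigot and B.~Thibert,
\emph{Optimal transport: discretization and algorithms},
arXiv:2003.00855.

\bibitem{Uy}
N.~X. Uy,
\emph{Removable sets of analytic functions satisfying a Lipschitz condition},
Ark. Mat. \textbf{17} (1979), 19--27.

\end{thebibliography}

\end{document}
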